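\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator*{\osc}{osc}

\title[The homogeneous $p$-harmonic map flow]{Global existence and partial regularity for the homogeneous $p$-harmonic map flow}
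\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the homogeneous $p$-harmonic map flow has a global, partially regular weak solution for every $1<p<\infty$, every closed target and every initial map of finite energy, on $\R^n$ or on a closed manifold. Hupp and Mi\'skiewicz, who introduced the flow, obtained existence for a regularized equation with $p\ge2$, assuming that its Ginzburg-Landau approximation can be solved for all time. We prove this assumption and remove the regularization. The main tool is a H\"older estimate for the gradient of vector-valued solutions, uniform in the regularization. The singular set has parabolic dimension at most $n+2-\lceil p\rceil$. For non-integer $p<n$ this bound is attained, and for every non-integer $p$ the solution on $\R^n$ itself satisfies Struwe's monotonicity formula.
\end{abstract}

\maketitle
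{\small\tableofcontents}

\section{Introduction}

\subsection{Motivation and previous work}

Let $\cM^n$ be $\R^n$ or a closed Riemannian manifold, and let $\cN\subset\R^d$ be a closed submanifold with second fundamental form $A$. The harmonic map flow of Eells and Sampson \cite{ES64} may develop singularities, but a theorem of Chen and Struwe \cite{CS89} provides a global weak solution that is smooth outside a set of parabolic codimension two. Its proof rests on Struwe's monotonicity formula \cite{Str88}.

The $L^2$ gradient flow of the $p$-energy, studied for instance in \cite{CHH94,Mis19}, does not scale like the heat equation. Hupp and Mi\'skiewicz \cite{HM23} observed that Struwe's formula survives if one considers instead
\begin{equation}\label{eq:flow}
\pl_tu-|\nabla u|_\delta^{2-p}\dv\big(|\nabla u|_\delta^{p-2}\nabla u\big)=A_u(\nabla u,\nabla u),
\qquad |\nabla u|_\delta:=\big(|\nabla u|^2+\delta^2\big)^{1/2}.
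\end{equation}
For $\delta=0$ this is the \emph{homogeneous $p$-harmonic map flow}, and $\delta>0$ is a regularization. Their main theorem \cite[Th.~4.7]{HM23} concerns $p\ge2$, $\delta>0$ and $\cM=\R^n$. It says that \emph{if} a Ginzburg-Landau approximation of \eqref{eq:flow} has global smooth solutions, then these subconverge to a weak solution. The hypothesis was left open even for the flat target $\R^d$, for lack of a H\"older estimate on $\nabla u$ \cite[Rem.~2.9]{HM23}. The limit $\delta\to0$ was left open as well.

For scalar functions much more is known. Banerjee and Garofalo \cite{BG13} proved existence and a monotonicity formula, Jin and Silvestre \cite{JS17} proved H\"older continuity of the gradient, and Lee and Yun \cite{LY26} recently bounded the time derivative. The proofs of these regularity estimates use maximum principles for first derivatives of $u$, which are not available for the system \eqref{eq:flow}. The theory of Uhlenbeck \cite{Uhl77} and DiBenedetto-Friedman \cite{DF85} does cover systems, but only in divergence form. We know of no earlier gradient H\"older estimate or global existence theorem for \eqref{eq:flow} with general $p$ and vector-valued $u$.

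\subsection{Main results}

Our main result extends the Chen-Struwe theorem to all $p>1$, with or without regularization. The notation for cylinders and neighborhoods is explained in Section~\ref{sec:notation}.

\begin{theorem}\label{th:main}
Let $1<p<\infty$ and $\delta\ge0$, and let $u_0\in W^{1,p}_\loc(\cM,\cN)$ satisfy $\sup_x\int_{B_1(x)}|\nabla u_0|^p<\infty$. There are a map $u\in C([0,\infty);L^p_\loc(\cM,\cN))$ with $\nabla u\in L^\infty_\loc([0,\infty);L^p_\loc)$ and a relatively closed set $\cS\subset(0,\infty)\times\cM$ with the following properties, where $w=|\nabla u|_\delta$.
\begin{enumerate}
\item[(a)] For $t>0$ and away from $\cS$, the map $u$ is continuous and $\nabla u$ is locally $C^\alpha$, with $\alpha=\alpha(\cM,\cN,p)>0$. On the open set $\Omega:=\{z\notin\cS: w(z)>0\}$ it is a smooth solution of \eqref{eq:flow}. If $r\le1$ and $\ov{P_r(z)}\subset\{t>0\}\setminus\cS$, then
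\begin{equation}\label{eq:main-osc}
\osc_{P_{r/4}(z)}u\le Cr\Big(\fint_{P_r(z)}w^p\Big)^{1/p}.
\end{equation}
\item[(b)] The function $w^{p-2}|\pl_tu|^2$ is integrable on bounded subsets of $\Omega$, and
\begin{equation}\label{eq:weak}
\int_\Omega w^{p-2}\big(\pl_tu\cdot\varphi+\ps{\nabla u}{\nabla\varphi}-A_u(\nabla u,\nabla u)\cdot\varphi\big)=0
\end{equation}
for all $\varphi\in C_c^\infty((0,\infty)\times\cM,\R^d)$ with $\int_\Omega w^{p-2}|\varphi|^2<\infty$. If $p<2$, then $\pl_tu$ and $\nabla^2u$ are locally in $L^2$ away from $\cS$ and vanish a.e.\ on $\{w=0\}$.
\item[(c)] We have $u(t)\to u_0$ in $W^{1,p}_\loc$ as $t\to0$, and for all $T>0$
\[
\frac1p\int_\cM w^p(T)+\int_{\Omega\cap\{t<T\}}w^{p-2}|\pl_tu|^2\le\frac1p\int_\cM|\nabla u_0|_\delta^p .
\]
\item[(d)] The set $\cS$ has locally finite parabolic $(n+2-p)$-Minkowski content, and each time slice of $\cS$ has locally finite $(n-p)$-Minkowski content. If $p>n$, then $\cS$ is empty. If $p\le n$, its parabolic Hausdorff dimension is at most $n+2-\lceil p\rceil$.
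\item[(e)] If $p$ is not an integer and $\cM=\R^n$, then for each $(t,x)$ the function
\[
s\longmapsto s^{p/2}\int_{\R^n}w^p(t-s,y)\,(4\pi s)^{-n/2}e^{-|y-x|^2/4s}\,dy
\]
agrees a.e.\ on $(0,t)$ with a non-decreasing function.
\end{enumerate}
\end{theorem}

The integrability condition on $\varphi$ in (b) is automatic if $p\ge2$ or $\delta>0$. For $\delta=0$, the identity \eqref{eq:weak} alone would allow any map depending only on time, and \eqref{eq:main-osc} excludes such spurious solutions. The dimension bound in (d) is attained for every non-integer $p<n$ (Remark~\ref{rem:sharp}).

The second theorem solves both problems of \cite[Rem.~2.9]{HM23}. Part (b) is an a priori estimate for systems corresponding to that of \cite{JS17}.

\begin{theorem}\label{th:GL}
Let $1<p<\infty$ and $\delta>0$.
\begin{enumerate}
\item[(a)] Let $K\ge0$, and let $u_0\colon\cM\to\R^d$ be smooth and bounded together with all its derivatives. Then the Ginzburg-Landau system \eqref{eq:GL} has a unique solution on $[0,\infty)\times\cM$ that starts at $u_0$ and is bounded, with all its derivatives, on bounded time intervals.
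\item[(b)] Every smooth $\R^d$-valued solution of $\pl_tu=|\nabla u|_\delta^{2-p}\dv(|\nabla u|_\delta^{p-2}\nabla u)$ in $P_1\subset\R^{1+n}$ satisfies
\[
\sup_{P_{1/2}}|\nabla u|_\delta+[\nabla u]_{C^\alpha(P_{1/2})}\le C\Big(\int_{P_1}|\nabla u|_\delta^p\Big)^{1/p},
\]
where $\alpha>0$ and $C$ depend only on $n,d,p$.
\end{enumerate}
\end{theorem}

We also obtain an Eells-Sampson theorem. In \cite[Th.~5.2]{HM23} a global smooth solution had to be assumed.

\begin{theorem}\label{th:ES}
Let $\cM$ be closed, let $\cN$ have nonpositive sectional curvature, and let $u_0$ be Lipschitz. Then the solution of Theorem~\ref{th:main} has $\cS=\emptyset$, and $\nabla u$ is bounded and uniformly $C^\alpha$ on $[1,\infty)\times\cM$. If $p\ge2$ or $\delta>0$, then along some sequence $t_i\to\infty$ the maps $u(t_i)$ converge in $C^1$ to a critical point of $\int_\cM|\nabla u|_\delta^p$ homotopic to $u_0$.
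\end{theorem}

We make no claim about uniqueness of the weak solution. For integer $p$ we do not exclude loss of energy on $\cS$, so monotonicity is obtained only for the limiting energy measure. For $p<2$ and $\delta=0$ we do not know whether \eqref{eq:weak} extends to all test functions.

\subsection{Outline}

Sections \ref{sec:GL} and \ref{sec:eps} adapt the monotonicity formula, Bochner formula and $\eps$-regularity theorem of \cite{HM23} to all $p>1$ and to curved domains, in localized form. The new result there is Lemma~\ref{lem:osc}. It bounds the oscillation of $u$ in time independently of $\delta$, as asked for in \cite[Rem.~3.10]{HM23}.

Section \ref{sec:holder} contains the gradient estimate. We use the alternative familiar from \cite{Uhl77,DF85,JS17}: either $\sup|\nabla u|$ drops on a smaller cylinder, or $u$ is almost affine. The difficulty lies in the second case. Where $\nabla u$ is small, the energy does not control $\pl_tu$, and the usual Caccioppoli inequality is unavailable. Lemma~\ref{lem:cacc} replaces it, by integrating by parts in time on that set.

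Section \ref{sec:limit} removes the penalization and the regularization. Section \ref{sec:apps} treats non-integer $p$ and nonpositively curved targets.

\subsection{Notations and conventions}\label{sec:notation}

We rescale $\cM$ so that its injectivity radius exceeds $2$. For $z=(t,x)$ we put
\[
P_r(z)=(t-r^2,t]\times B_r(x),\qquad Q_r(z)=(t-r^2,t+r^2)\times B_r(x).
\]
H\"older norms and dimensions in space-time refer to the parabolic metric, and $Q_r(E)$ is the parabolic $r$-neighborhood of $E$. Finite parabolic $(n+2-p)$-Minkowski content means that $|Q_r(E)|\le Cr^p$ for small $r$. The space $W^{2,1}_2$ consists of maps with $u,\nabla u,\nabla^2u,\pl_tu\in L^2$.

Given a map $u$ and a positive function $w\ge|\nabla u|$, we write
\[
V=\pl_tu,\qquad Y=\nabla_{\nabla\log w}u,\qquad \Delta_wu=w^{2-p}\dv(w^{p-2}\nabla u)=\Delta u+(p-2)Y,
\]
\[
a=g+(p-2)w^{-2}\sum_i\nabla u^i\otimes\nabla u^i,\qquad \cA\psi=\operatorname{tr}(a\nabla^2\psi).
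\]
Then $|Y|\le|\nabla w|$, and the eigenvalues of $a$ lie between $\min(1,p-1)$ and $\max(1,p-1)$. A dot denotes the product in $\R^d$, so $V\cdot\nabla u$ is a vector field on $\cM$.

We use three standard facts. In (L1) and (L2), which go back to Moser and Trudinger \cite{Mos64,Tru68} (see \cite[Ch.~VI]{Lie96}), $a$ is measurable and uniformly elliptic, and the functions are bounded and nonnegative with gradient in $L^2(P_1)$.
\begin{enumerate}
\item[(L1)] If $\pl_tW-\dv(a\nabla W)\le C_1W$ in $P_1$, then $\sup_{P_{1/2}}W\le C(\int_{P_1}W^q)^{1/q}$ for every $q>0$.
\item[(L2)] If $\pl_tU-\dv(a\nabla U)\ge\dv b-\lambda$ in $P_1$ with $|b|\le\lambda$, then for $-\frac34<t_1<t_2<0$
\[
\int_{(-3/4,t_1)\times B_{3/4}}U\le C(t_1,t_2)\Big(\inf_{(t_2,0)\times B_{3/4}}U+\lambda\Big).
\]
\item[(L3)] For a linear parabolic system satisfying the Legendre condition, with H\"older coefficients and right-hand side, $W^{2,1}_2$ solutions obey the interior Schauder estimates. A quasilinear system of this kind, with smooth coefficients depending on $(x,u,\nabla u)$ and data as in Theorem~\ref{th:GL}(a), has a unique short-time solution with bounded derivatives. It continues as long as its $C^{2,\alpha}$ norm stays bounded. See \cite[Ch.~VII]{LSU68} and \cite[Ch.~15]{Tay11}.
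\end{enumerate}

\section{The Ginzburg-Landau approximation}\label{sec:GL}

\subsection{Definitions and notation}

Fix a smooth $F\colon\R^d\to[0,\infty)$ that equals $\dist^2(\cdot,\cN)$ near $\cN$, is positive off $\cN$, and is constant outside a ball $B_{R_0}\supset\cN$. Put $F_K=K^2F$. Following \cite{HM23}, for $\delta>0$ and $K\ge0$ we call a smooth solution of
\begin{equation}\label{eq:GL}
\pl_tu-\Delta_wu=-\tfrac12(\nabla F_K)(u),\qquad w^2=|\nabla u|^2+h^2,\quad h^2=\delta^2+F_K(u),
\end{equation}
a \emph{$(\delta,K)$-flow}. Its principal coefficients in an orthonormal frame,
\begin{equation}\label{eq:coeff}
\mathbf a^{ki}_{\alpha\beta}=\delta_{\alpha\beta}\delta_{ki}+(p-2)w^{-2}\pl_\alpha u^k\pl_\beta u^i,
\end{equation}
satisfy the Legendre condition with constant $\min(1,p-1)$.

Dividing lengths by $r\le1$ and times by $r^2$ turns a $(\delta,K)$-flow into an $(r\delta,rK)$-flow and only improves the geometry of $\cM$. The quantity
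\[
\cE(z,r):=r^{p-n-2}\int_{P_r(z)}w^p
\]
is invariant under this rescaling. In Sections \ref{sec:GL} and \ref{sec:eps}, constants depend only on $\cM$, $F$ and $p$.

\subsection{Energy identities}

Differentiating $w^p$ and using \eqref{eq:GL} gives, for any vector field $X$,
\begin{align}
\pl_t\frac{w^p}p&=\dv(w^{p-2}V\cdot\nabla u)-w^{p-2}|V|^2,\label{eq:E}\\
\nabla_X\frac{w^p}p&=\dv(w^{p-2}\nabla_Xu\cdot\nabla u)-w^{p-2}\sum_i\ps{\nabla_{\nabla u^i}X}{\nabla u^i}-w^{p-2}V\cdot\nabla_Xu.\label{eq:T}
\end{align}
Let $\eta>0$ be an integrable weight with $|\nabla\eta|\le\ell\eta$, where $\ell\le1$. We take $\eta=1$ and $\ell=0$ if $\cM$ is closed, and $\eta=\exp(-\ell\sqrt{1+|x-x_0|^2})$ with $\ell>0$ on $\R^n$. For a flow on $[0,T]\times\cM$ with bounded derivatives, \eqref{eq:E}, Young's inequality and Gronwall's lemma yield
\begin{equation}\label{eq:energy}
\frac1p\int\eta w^p(T)+\Big(1-\frac\ell2\Big)\int_0^T\!\!\int\eta w^{p-2}|V|^2\le\frac{e^{p\ell T/2}}p\int\eta w^p(0).
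\end{equation}

\subsection{The monotonicity formula}

For $z_0=(t_0,x_0)$ put
\[
s=t_0-t,\quad \varrho=\dist(\cdot,x_0),\quad X=\tfrac12\nabla\varrho^2,\quad \Xi=\nabla_Xu-2sV,\quad \rho_s=(4\pi s)^{-n/2}e^{-\varrho^2/4s}.
\]
Since $\nabla X=g+O(\varrho^2)$ for $\varrho\le1$, the identities \eqref{eq:E} and \eqref{eq:T} combine to
\begin{equation}\label{eq:dilation}
(\nabla_X-2s\pl_t+p)\frac{w^p}p=\dv(w^{p-2}\Xi\cdot\nabla u)-w^{p-2}V\cdot\Xi+w^{p-2}h^2+O(\varrho^2)w^p .
\end{equation}
Fix a cutoff $\chi=\chi(\varrho)$ equal to $1$ for $\varrho\le\frac14$ and to $0$ for $\varrho\ge\frac12$, and set
\[
\Phi_{z_0}(s)=s^{p/2}\int\chi^2\rho_s\,w^p(t_0-s).
\]
The next lemma localizes \cite[Th.~2.13]{HM23} in the manner of \cite{CS89}.

\begin{lemma}\label{lem:mono}
For $0<s\le2$, with all integrals taken at time $t_0-s$,
\[
\Phi_{z_0}'(s)\ge\frac p2s^{\frac p2-1}\int\chi^2\rho_sw^{p-2}\Big(\frac{|\Xi|^2}{4s}+h^2\Big)-Cs^{-1/2}\Phi_{z_0}(s)-C\int_{B_{1/2}(x_0)}w^p .
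\]
For flows on $\R^n$ with bounded derivatives one may take $\chi\equiv1$, and then the inequality holds for all $s$ without the last two terms.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:dilation} by $\chi^2\rho_s$ and integrate by parts, using
\[
\nabla\rho_s=-\rho_sX/2s,\qquad \dv(\rho_sX)=-2s\pl_s\rho_s+O(\varrho^2)\rho_s .
\]
The left side gives $\frac2ps^{1-p/2}\Phi'_{z_0}(s)$, and the first two terms on the right give $\int\chi^2\rho_sw^{p-2}|\Xi|^2/2s$. The error is at most
\[
C\int\rho_s\big(\varrho^2\chi^2w^p+|\nabla\chi|w^p+\chi|\nabla\chi|w^{p-1}|\Xi|\big),
\]
and it is absent in the Euclidean case with $\chi\equiv1$. By Young's inequality, the last term costs half of the $|\Xi|^2$ term plus $Cs\int\rho_s|\nabla\chi|^2w^p$. Finally, $\varrho^2/s\le s^{-1/2}$ where $\varrho^2\le\sqrt s$, while $\rho_s/s$ is bounded where $\varrho^2\ge\sqrt s$ or $\varrho\ge\frac14$.
\end{proof}

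\begin{corollary}\label{cor:morrey}
If $r\le1$, $(t',x')\in\ov{P_{r/2}(z)}$ and $\sigma\le r/4$, then
\[
\sigma^{p-n}\int_{B_\sigma(x')}w^p(t')\le C\cE(z,r).
\]
\end{corollary}

\begin{proof}
Rescale to $r=1$ and $z=(0,x)$, and let $z_0=(t'+\sigma^2,x')$. The left side is at most $C\Phi_{z_0}(\sigma^2)$. For $t''\in(-1,-\frac12)$, Lemma~\ref{lem:mono} gives
\[
\Phi_{z_0}(\sigma^2)\le C\Phi_{z_0}(t_0-t'')+C\int_{P_1(z)}w^p\le C\int_{B_1(x)}w^p(t'')+C\int_{P_1(z)}w^p.
\]
Now average over $t''$.
\end{proof}

\section{$\eps$-regularity for the Ginzburg-Landau approximation}\label{sec:eps}

\subsection{The Bochner inequality}

Write $\Gamma^2=|\nabla^2u|^2+\frac14|(\nabla F_K)(u)|^2$. The identity below is a form of \cite[Lem.~3.3]{HM23}. Passing to a high power of $w$ turns it into an inequality in divergence form for every $p>1$.

\begin{lemma}\label{lem:bochner}
Every $(\delta,K)$-flow satisfies
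\begin{equation}\label{eq:bochner-id}
\begin{split}
w(\pl_t-\cA)w={}&-\Gamma^2-\nabla^2F_K(\nabla u,\nabla u)-\Ric(\nabla u,\nabla u)\\
&+(p-1)|\nabla w|^2-(p-2)|Y|^2 .
\end{split}
\end{equation}
Consequently, for a sufficiently large $m=m(n,p)$,
\begin{gather}
w(\pl_t-\cA)w+\tfrac12\Gamma^2\le C(|\nabla w|^2+w^2+w^4),\label{eq:bochner}\\
\pl_tw^m-\dv(a\nabla w^m)+w^{m-2}(\Gamma^2+|\nabla w|^2)\le C(w^m+w^{m+2}).\label{eq:bochner-div}
\end{gather}
If $K=0$, the terms $w^4$ and $w^{m+2}$ can be omitted.
\end{lemma}

\begin{proof}
Since $(\pl_t-\Delta)u=(p-2)Y-\frac12\nabla F_K$, we have
\[
\begin{split}
\tfrac12(\pl_t-\Delta)w^2={}&-\Gamma^2-\nabla^2F_K(\nabla u,\nabla u)-\Ric(\nabla u,\nabla u)\\
&+(p-2)\big(\ps{\nabla u}{\nabla Y}+\tfrac12\nabla F_K\cdot Y\big).
\end{split}
\]
The last bracket equals $w^{-1}\nabla^2w(\nabla u,\nabla u)-|Y|^2+|\nabla w|^2$, and the left side equals $w(\pl_t-\Delta)w-|\nabla w|^2$. This proves \eqref{eq:bochner-id}.

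Near $\cN$ we have $F=|G|^2$ with $G(y)=y-\pi_\cN(y)$ smooth, so $-\nabla^2F\le C|G|\le C|\nabla F|$ as quadratic forms. Elsewhere $|\nabla^2F|\le CF$. Hence
\[
-\nabla^2F_K(\nabla u,\nabla u)\le C(|\nabla F_K|+F_K)w^2\le\tfrac18|\nabla F_K|^2+Cw^4,
\]
which gives \eqref{eq:bochner}. The coefficient of $|\nabla w|^2$ there depends only on $p$. Finally,
\[
\pl_tw^m-\dv(a\nabla w^m)=mw^{m-2}\big[w(\pl_t-\cA)w-(m-1)\ps{a\nabla w}{\nabla w}-w\ps{\dv a}{\nabla w}\big],
\]
and $w|\dv a|\le C(n,p)(|\nabla^2u|+|\nabla w|)$. Young's inequality gives \eqref{eq:bochner-div} for large $m$.
\end{proof}

\subsection{Oscillation in time}

For a scalar equation, barriers show that a solution with bounded gradient is H\"older in time. Here a component of $u$ satisfies no useful differential inequality by itself, so we add a multiple of $w$ to it.

\begin{lemma}\label{lem:osc}
Let $u$ be a $(\delta,K)$-flow on $\ov{P_r(z)}$ with $r\le1$, and let $M=\sup_{P_r(z)}w$. If $rM\le1$ or $K=0$, then $\osc_{P_r(z)}u\le CrM$.
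\end{lemma}

\begin{proof}
Rescale to $r=1$ and $z=(0,x_0)$, and divide $u$, $w$ and $\Gamma$ by $M$. By \eqref{eq:GL} and \eqref{eq:bochner} we then have $|\nabla u|\le w\le1$ and
\begin{equation}\label{eq:osc-ineq}
|(\pl_t-\cA)u|\le C(\Gamma+|\nabla w|),\qquad (\pl_t-\cA)w\le-\frac{\Gamma^2}{2w}+C\frac{|\nabla w|^2}w+C .
\end{equation}
Fix a unit vector $e\in\R^d$ and times $-1\le t_1<t_2\le0$. With $\varrho=\dist(\cdot,x_0)$ and a constant $B$ to be chosen, consider
\[
G=e\cdot u+4w-6\varrho^2-Bt\qquad\text{on }[t_1,t_2]\times\ov{B_1(x_0)} .
\]
Suppose that $G$ attains its maximum at a point $(t,x)$ with $t>t_1$. Then $\varrho(x)<1$, because $G(t,y)\le G(t,x_0)+1+4-6$ whenever $\varrho(y)=1$.

We claim that $\varrho(x)^2\le w(t,x)$. Let $\mu$ be the maximum of $w(t,\cdot)$ on $\{\varrho\le\varrho(x)\}$, attained at $y$. Since $|u(t,x)-u(t,y)|\le2\mu$, the inequality $G(t,y)\le G(t,x)$ gives $4\mu\le4w(t,x)+2\mu$. Thus $\mu\le2w(t,x)$. Now $G(t,x_0)\le G(t,x)$ gives
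\[
6\varrho(x)^2\le4w(t,x)+\mu\le6w(t,x),
\]
as claimed.

At $(t,x)$ we have $\nabla G=0$, so $4|\nabla w|\le w+12\varrho\le13\sqrt w$. By \eqref{eq:osc-ineq} and $w\le1$,
\[
0\le(\pl_t-\cA)G\le C\Gamma-2\Gamma^2+C-B\le C'-B .
\]
This is impossible for $B=C'+1$. So the maximum is attained at time $t_1$, and therefore $e\cdot(u(t_2,x_0)-u(t_1,x_0))\le5+B$. Together with $|\nabla u|\le1$, this proves the lemma.
\end{proof}

\subsection{The $\eps$-regularity theorem}

\begin{theorem}\label{th:eps}
There is $\eps_0>0$ such that every $(\delta,K)$-flow on $\ov{P_r(z)}$, $r\le1$, satisfies
\begin{equation}\label{eq:eps}
\cE(z,r)\le\eps_0\quad\Longrightarrow\quad r\sup_{P_{r/4}(z)}w\le C\cE(z,r)^{1/p}\le1 .
\end{equation}
If $|u|\le R_0$, then without any smallness assumption
\begin{equation}\label{eq:poincare}
\osc_{P_{r/4}(z)}u\le C\cE(z,r)^{1/p}.
\end{equation}
\end{theorem}

\begin{proof}
Let $r=1$ and $\cE=\cE(z,1)$, and center all cylinders at $z$ unless indicated. By \eqref{eq:bochner-div} and (L1), rescaled and with $q=p/m$,
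\begin{equation}\label{eq:mv}
w\le\sigma^{-1}\text{ on }P_\sigma(z')\quad\Longrightarrow\quad w(z')^p\le C\fint_{P_\sigma(z')}w^p .
\end{equation}
Let $\rho\in[0,\frac12)$ maximize $(\frac12-\rho)\max_{\ov{P_\rho}}w$, and let $M=w(z')=\max_{\ov{P_\rho}}w$. Then $w\le2M$ on $P_{\rho_0}(z')\subset P_{1/2}$, where $2\rho_0=\frac12-\rho$. If $2M\rho_0\ge1$, then \eqref{eq:mv} with $\sigma=1/(2M)$ and Corollary~\ref{cor:morrey} give $M^p\le CM^p\cE$, which is false for small $\eps_0$. Hence $(\frac12-\rho)M<1$, so $w\le8$ on $P_{3/8}$. Applying \eqref{eq:mv} with $\sigma=\frac18$ at the points of $P_{1/4}$ proves \eqref{eq:eps}.

If $\cE\le\eps_0$, then \eqref{eq:poincare} follows from \eqref{eq:eps} and Lemma~\ref{lem:osc}. Otherwise it follows from $|u|\le R_0$.
\end{proof}

\section{H\"older continuity of the gradient}\label{sec:holder}

We prove the estimate for the unregularized operator, with constants independent of $\inf|\nabla u|$. Section \ref{sec:lift} shows that this covers the regularized and penalized equations too.

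\begin{theorem}\label{th:holder}
Let $g$ be a smooth metric on $B_1\subset\R^n$ with $g\ge\Lambda^{-1}I$ and $\|g\|_{C^2}\le\Lambda$. Let $u\in W^{2,1}_2(P_1,\R^d)$ be continuous, and suppose that $w=|\nabla u|_g$ is bounded and bounded away from zero. Assume that $f:=\pl_tu-\Delta_wu$ satisfies $|f|\le\Lambda w$ a.e., and that
\begin{equation}\label{eq:O}
\osc_{P_{r/2}(z)}u\le C_0\,r\sup_{P_r(z)}w\qquad\text{whenever }P_r(z)\subset P_1 .
\end{equation}
Then $[\nabla u]_{C^\alpha(P_{1/2})}\le C\sup_{P_1}w$, where $\alpha>0$ and $C$ depend only on $n,d,p,\Lambda,C_0$.
\end{theorem}

By a covering argument, changing the ratio $\frac12$ or the shape of the balls in \eqref{eq:O} affects only $C_0$. Constants in the proof may depend on $n,d,p,C_0$. We write $u_r(t,x)=r^{-1}u(r^2t,rx)$.

\subsection{A Bochner inequality for strong solutions}

Put $R=(\pl_t-\Delta)u=(p-2)Y+f$. For $m>1$ let $S=w^{m-2}\nabla u$ and $D=w^{m-2}|\nabla^2u|^2$.

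\begin{lemma}\label{lem:weak-bochner}
In the sense of distributions,
\begin{equation}\label{eq:wb}
(\pl_t-\Delta)\frac{w^m}m=\dv(R\cdot S)-\mathcal Q-w^{m-2}\Ric(\nabla u,\nabla u),
\end{equation}
where $\mathcal Q=R\cdot\dv S+D+(m-2)w^{m-2}|\nabla w|^2$. For a sufficiently large $m=m(n,p)\ge4$,
\begin{equation}\label{eq:coercive}
\mathcal Q\ge\tfrac14D-Cw^{m-2}|f|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For smooth $u$ we have $(\pl_t-\Delta)\nabla u=\nabla R-\Ric(\nabla u)$. The chain rule and $\ps S{\nabla R}=\dv(R\cdot S)-R\cdot\dv S$ give \eqref{eq:wb}. The same computation applies to any smooth function of $w^2$, and its outcome involves only $\pl_tu$ and $\nabla^2u$ apart from outer derivatives. It therefore extends by mollification to $W^{2,1}_2$ maps with bounded gradient.

Next, $\dv S=w^{m-2}(\Delta u+(m-2)Y)$. Using $|Y|\le|\nabla w|\le|\nabla^2u|$ and $|\Delta u|\le\sqrt n|\nabla^2u|$, we get
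\[
\begin{split}
w^{2-m}\mathcal Q\ge{}&|\nabla^2u|^2+(m-2)\min(1,p-1)|\nabla w|^2\\
&-\sqrt n\,|p-2|\,|\nabla w||\nabla^2u|-C(m)|f||\nabla^2u| .
\end{split}
\]
Thus \eqref{eq:coercive} holds once $(m-2)\min(1,p-1)\ge\frac n2(p-2)^2$.
\end{proof}

We fix such an $m$ for the proof of Theorem~\ref{th:holder}.

\subsection{Almost affine solutions}\label{sec:affine}

In this subsection the metric is Euclidean, and the error caused by $g$ is included in $f$. For $\lambda\le1$, let $\cC(\lambda)$ be the class of continuous $u\in W^{2,1}_2(P_1,\R^d)$ that satisfy \eqref{eq:O},
\[
0<\inf w\le\sup w\le2,\qquad\text{and}\qquad |f|\le\lambda\big(w+|x|\,|\nabla^2u|\big).
\]
If $u\in\cC(\lambda)$ and $r\le1$, then $u_r\in\cC(r\lambda)$. Members of $\cC(\lambda)$ satisfy
\begin{equation}\label{eq:VR}
w^{m-2}(|V|^2+|R|^2)\le C(D+\lambda^2),\qquad w^{m-2}|f|^2\le C\lambda^2(1+D).
\end{equation}

Fix a smooth $\vartheta\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac1{16}]$ and to $0$ on $[\frac18,\infty)$. Put
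\[
Z=\{w\le\tfrac18\},\qquad\theta=\vartheta(w),\qquad G=(1-\theta)\nabla u .
\]
For any smooth function $\Psi$ on matrices, mollification gives
\begin{equation}\label{eq:chain}
\pl_t\Psi(\nabla u)=\dv\mathbf b+\mathbf c,\qquad\mathbf b=V\cdot\Psi'(\nabla u),\quad\mathbf c=-V\cdot\dv\big(\Psi'(\nabla u)\big).
\end{equation}
We apply this to $\theta$ and to the entries of $G$. These functions of $\nabla u$ are constant where $w\le\frac1{16}$, so \eqref{eq:VR} gives
\begin{equation}\label{eq:bc}
|\mathbf b|+|\nabla\Psi(\nabla u)|\le C(D^{1/2}+\lambda),\qquad|\mathbf c|\le C(D+\lambda^2).
\end{equation}
In the case of $\theta$, the terms $\mathbf b$ and $\nabla\theta$ vanish outside $Z$.

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
Let $u\in\cC(\lambda)$ with $\lambda$ sufficiently small. Let $\xi$ be a matrix with $\frac14\le|\xi|\le4$, and suppose that $v=u-\xi x-c$ satisfies $|v|\le\eta\le1$ in $P_1$ for some $c\in\R^d$. Then
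\[
\int_{P_{1/2}}D\le C\int_{P_1}|\nabla u-\xi|^2+C\eta\int_{P_1}D+C\lambda^2 .
\]
\end{lemma}

\begin{proof}
Write $\mathsf e=|\nabla u-\xi|$, and note that $1_Z\le8\mathsf e$. Let $S_\xi=|\xi|^{m-2}\xi$ and
\[
\Psi=\tfrac1m\big(w^m-|\xi|^m\big)-\ps{S_\xi}{\nabla u-\xi},\qquad\text{so that }0\le\Psi\le C\mathsf e^2 .
\]
Subtract $(\pl_t-\Delta)\ps{S_\xi}{\nabla u}=\dv(R\cdot S_\xi)$ from \eqref{eq:wb}. By \eqref{eq:coercive} and \eqref{eq:VR}, for small $\lambda$,
\[
(\pl_t-\Delta)\Psi+\tfrac18D\le\dv\big(R\cdot(S-S_\xi)\big)+C\lambda^2 .
\]
Let $\chi$ be a cutoff equal to $1$ on $P_{1/2}$ and vanishing near the parabolic boundary of $P_1$. Testing with $\chi^2$ gives
\begin{equation}\label{eq:cacc1}
\tfrac18\int\chi^2D\le C\int(\mathsf e^2+\lambda^2)+\Big|\int\ps{R\cdot(S-S_\xi)}{\nabla\chi^2}\Big| .
\end{equation}

We split $S-S_\xi=\big(S-(1-\theta)S_\xi\big)-\theta S_\xi$. The first part is bounded by $Cw^{m-1}\mathsf e$. Indeed, off $Z$ it is a Lipschitz function of $\nabla u$ vanishing at $\xi$, and on $Z$ we have $1-\theta\le Cw^{m-1}$. By \eqref{eq:VR}, its contribution to \eqref{eq:cacc1} is at most $C\int\chi(D^{1/2}+\lambda)\mathsf e$.

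It remains to estimate
\[
\int\theta R\cdot\phi=\int\theta V\cdot\phi-\int\theta\Delta u\cdot\phi,\qquad\phi:=S_\xi\nabla\chi^2 .
\]
Here $|\phi|\le C\chi$ and the derivatives of $\phi$ are bounded. No pointwise bound of $R$ by $D$ is available on $Z$, so we integrate by parts. In space, \eqref{eq:bc} gives
\[
\Big|\int\theta\Delta u\cdot\phi\Big|\le C\int_Z\big(1+\chi(D^{1/2}+\lambda)\big).
\]
In time, we test \eqref{eq:chain} for $\theta$ with the bounded $W^{1,2}$ function $v\cdot\phi$. Since $\pl_tv=V$,
\[
\int\theta V\cdot\phi=\int_{\{t=0\}}\theta\,v\cdot\phi-\int\theta\,v\cdot\pl_t\phi+\int\ps{\mathbf b}{\nabla(v\cdot\phi)}-\int\mathbf c\,v\cdot\phi .
\]
We have $|\nabla(v\cdot\phi)|\le C(\chi+\eta)$. Testing \eqref{eq:chain} for $\theta$ with $\chi$ shows that $\int_{\{t=0\}}\theta\chi\le C\int(1_Z+D+\lambda^2)$. Therefore
\[
\Big|\int\theta V\cdot\phi\Big|\le C\int_Z\big(1+\chi(D^{1/2}+\lambda)\big)+C\eta\int(D+\lambda^2).
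\]
Altogether, the last term in \eqref{eq:cacc1} is at most
\[
C\int\chi D^{1/2}\mathsf e+C\int(\mathsf e^2+\lambda^2)+C\eta\int D,
\]
and Young's inequality finishes the proof.
\end{proof}

The next lemma supplies the smallness of $\eta$. It is the only place where \eqref{eq:O} is used.

\begin{lemma}\label{lem:flat}
Let $u_j\in\cC(\lambda_j)$ with $\lambda_j\to0$. Suppose that $|Z_j|\to0$, and that $\int_\cK D_j\to0$ for every compact $\cK\subset(-1,0)\times B_1$. Then along a subsequence $\nabla u_j$ converges in $L^2(P_1)$ to a constant matrix $\xi$, and $u_j-u_j(0,0)\to\xi x$ uniformly on $P_{1/2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:chain} and \eqref{eq:bc}, we have $\nabla G_j\to0$ locally in $L^2$, and $\pl_tG_j\to0$ locally in $L^1_tH^{-l}_x$ for large $l$. By the Aubin-Lions-Simon lemma \cite[Cor.~4]{Sim87}, a subsequence of the bounded sequence $G_j$ converges in $L^2(P_1)$ to a constant $\xi$. Since $\nabla u_j=G_j$ off $Z_j$, the same is true of $\nabla u_j$.

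By \eqref{eq:O}, the maps $v_j=u_j-u_j(0,0)-\xi x$ are bounded and equicontinuous on $\ov{P_{1/2}}$. Any uniform limit $v$ has $\nabla v=0$ and $v(0,0)=0$. Write
\[
\pl_tv_j=(1-\theta_j)V_j+\pl_t(\theta_jv_j)-v_j\pl_t\theta_j .
\]
In the interior of $P_{1/2}$ each term tends to zero as a distribution. For the first this follows from \eqref{eq:VR}, and for the second from $|Z_j|\to0$. For the third it follows from \eqref{eq:chain} and \eqref{eq:bc}, since $v_j$ and $\nabla v_j$ are bounded. Hence $\pl_tv=0$, and $v=0$ on $\ov{P_{1/2}}$ by continuity.
\end{proof}

Define the excess by $\mathbf E(u,\xi)=\fint_{P_1}(|\nabla u-\xi|^2+D)$. Then
\[
\mathbf E(u_r,\xi)=\fint_{P_r}(|\nabla u-\xi|^2+r^2D).
\]

\begin{lemma}[Excess decay]\label{lem:decay}
There are $\tau\in(0,\frac18)$ and $\eps_1>0$ with the following property. If $u\in\cC(\lambda)$, $\frac12\le|\xi|\le2$ and $\eps^2:=\mathbf E(u,\xi)+\lambda\le\eps_1^2$, then some matrix $\xi'$ satisfies
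\[
\mathbf E(u_\tau,\xi')+\tau\lambda\le\tfrac12\eps^2,\qquad|\xi'-\xi|\le C\eps .
\]
\end{lemma}

\begin{proof}
The second inequality follows from the first by the triangle inequality in $L^2(P_\tau)$. Suppose that, for a $\tau$ to be chosen, the first fails for a sequence $u_j,\xi_j,\lambda_j$ with $0<\eps_j\to0$. We may assume $\xi_j\to\xi$. Note that $\lambda_j\le\eps_j^2$ and $|Z_j|\le C\eps_j^2$.

\emph{Step 1: strong convergence.} Let $\omega_j=(G_j-\xi_j)/\eps_j$. By \eqref{eq:chain} and \eqref{eq:bc}, this sequence is bounded in $L^2_tH^1_x$, and $\pl_t\omega_j$ is bounded in $L^1_tH^{-l}_x$. So along a subsequence $\omega_j\to\omega$ strongly in $L^2(P_1)$, and $\nabla\omega_j\rightharpoonup\nabla\omega$. On $Z_j$ we have $|\omega_j|\ge1/(4\eps_j)$, whence
\[
\eps_j^{-2}|Z_j|\le16\int_{Z_j}|\omega_j|^2\to0 .
\]
It follows that $(\nabla u_j-\xi_j)/\eps_j\to\omega$ strongly in $L^2(P_1)$. In particular $\omega$ is curl-free and $\fint_{P_1}|\omega|^2\le1$.

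\emph{Step 2: the limit equation.} Divide \eqref{eq:chain} for $G_j$ by $\eps_j$. The terms $\mathbf c_j/\eps_j$ and $1_{Z_j}\mathbf b_j/\eps_j$ tend to zero in $L^1$. Off $Z_j$ we have $G_j=\nabla u_j$, so the flux is given by
\[
V_j/\eps_j=\mathbf a(\nabla u_j)\nabla\omega_j+f_j/\eps_j,
\]
with $\mathbf a$ as in \eqref{eq:coeff}, and there $f_j/\eps_j\to0$ in $L^2$. Since $\mathbf a(\nabla u_j)\to\mathbf a(\xi)$ boundedly and in measure,
\[
\pl_t\omega^k_\gamma=\pl_\gamma\big(\mathbf a^{ki}_{\alpha\beta}(\xi)\,\pl_\alpha\omega^i_\beta\big)=\mathbf a^{ki}_{\alpha\beta}(\xi)\,\pl_{\alpha\beta}\omega^i_\gamma .
\]
This system has constant coefficients satisfying the Legendre condition. Hence $|\omega-\omega(0,0)|\le Cr$ on $P_r$ for $r\le\frac12$. With $\xi_j'=\xi_j+\eps_j\omega(0,0)$, Step 1 gives
\begin{equation}\label{eq:lin-decay}
\limsup_j\ \eps_j^{-2}\fint_{P_r}|\nabla u_j-\xi_j'|^2\le Cr^2\qquad(r\le\tfrac12).
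\end{equation}

\emph{Step 3: the Hessian term.} By Lemma~\ref{lem:flat}, we may assume that $u_j-u_j(0,0)-\xi_j'x\to0$ uniformly on $P_{1/2}$. So Lemma~\ref{lem:cacc} applies to $(u_j)_{2\tau}$ with $\eta_j\to0$, and yields
\[
\tau^2\fint_{P_\tau}D_j\le C\fint_{P_{2\tau}}|\nabla u_j-\xi_j'|^2+C(\tau)\eta_j\eps_j^2+C\eps_j^4 .
\]
Together with \eqref{eq:lin-decay}, this gives $\limsup_j\eps_j^{-2}\,\mathbf E((u_j)_\tau,\xi'_j)\le C\tau^2$, with $C$ independent of $\tau$. Choosing $C\tau^2<\frac14$ gives a contradiction.
\end{proof}

Iterating Lemma~\ref{lem:decay}, we find $\eps_2,\beta>0$ such that for $u\in\cC(\lambda)$ and $|\xi|=1$,
\begin{equation}\label{eq:iterated}
\mathbf E(u,\xi)+\lambda\le\eps_2\quad\Longrightarrow\quad\inf_{\xi'}\fint_{P_r}|\nabla u-\xi'|^2\le Cr^{2\beta}\quad(0<r\le1).
\end{equation}
Indeed, the successive matrices differ by at most $C2^{-i/2}\eps_2^{1/2}$ at step $i$, so their norms stay in $[\frac12,2]$.

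\subsection{The alternative}

We return to the metric $g$. Call a map $u$ as in Theorem~\ref{th:holder} a \emph{$\lambda$-solution} if
\[
g(0)=I,\qquad|\pl g|+|\pl^2g|\le\lambda,\qquad w\le1,\qquad|f|\le\lambda w .
\]
Then $u_r$ is an $r\lambda$-solution for the metric $g(r\,\cdot)$. The principal coefficients of $\Delta_w$ are smooth in $g$ and homogeneous of degree zero in $\nabla u$, and $|g-I|\le\lambda|x|$. Hence, for small $\lambda$, a $\lambda$-solution belongs to $\cC(C\lambda)$, with $C_0$ doubled. Its Euclidean and covariant Hessians differ by $O(\lambda w)$.

\begin{lemma}\label{lem:alt}
There is $\sigma\in(0,\frac12)$ such that every $\sigma$-solution satisfies at least one of the following:
\begin{enumerate}
\item[(i)] $w\le1-\sigma$ in $P_\sigma$;
\item[(ii)] $\inf_\xi\fint_{P_r}|\nabla u-\xi|^2\le Cr^{2\beta}$ for all $0<r\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:iterated}, it suffices to show the following. If $u_j$ are $\frac1j$-solutions with $\sup_{P_{1/j}}w_j>1-\frac1j$, then $\mathbf E((u_j)_{1/8},\xi)\to0$ along a subsequence, for some $|\xi|=1$.

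Let $W_j=w_j^m$. Since $\nabla W+m(p-2)Y\cdot S=a\nabla W$, Lemma~\ref{lem:weak-bochner} gives
\begin{equation}\label{eq:sub}
\pl_tW_j-\dv(a_j\nabla W_j)+D_j\le\dv b_j+C/j,\qquad|b_j|\le C/j .
\end{equation}
As $|\nabla W_j|\le CD_j^{1/2}$, testing with the square of a cutoff shows that
\begin{equation}\label{eq:D-bdd}
\int_{P_{3/4}}\big(D_j+|\nabla W_j|^2\big)\le C .
\end{equation}
By (L2) applied to $1-W_j$, we have $\int_{(-3/4,t_1)\times B_{3/4}}(1-W_j)\to0$ for every $t_1<0$. Thus $W_j\to1$ in $L^1(P_{3/4})$.

For $0<\kappa<1$, test \eqref{eq:sub} with $\chi^2(W_j-1+\kappa)_+$, where $\chi$ is a cutoff. This gives
\[
\int_{P_{3/4}\cap\{W_j>1-\kappa\}}|\nabla W_j|^2\le C(\kappa^2+1/j).
\]
The remaining part of $P_{3/4}$ has measure tending to zero. By \eqref{eq:D-bdd}, and since $\kappa$ is arbitrary, $\nabla W_j\to0$ in $L^1(P_{3/4})$. Testing \eqref{eq:sub} once more, we see that $\int_\cK D_j\to0$ for every compact $\cK$ in the interior of $P_{3/4}$.

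Lemma~\ref{lem:flat} now applies to $(u_j)_{3/4}$. Along a subsequence, $\nabla u_j\to\xi$ in $L^2(P_{3/4})$ with $|\xi|=1$, and $u_j-u_j(0,0)\to\xi x$ uniformly on $P_{3/8}$. Lemma~\ref{lem:cacc} for $(u_j)_{1/4}$, together with \eqref{eq:D-bdd}, gives $\int_{P_{1/8}}D_j\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:holder}]
Normalize $\sup w=1$ and fix a point of $P_{1/2}$. After a translation, a linear change of the space variables and a dilation by a fixed factor, this point is the origin and $u$ is a $\sigma$-solution.

If (i) holds, then $(1-\sigma)^{-1}u_\sigma$ is again a $\sigma$-solution. Let $i\le\infty$ be the number of times that (i) can be applied in succession, and let
\[
\alpha=\min\big(\beta,\ \log(1-\sigma)/\log\sigma\big).
\]
For $r\ge\sigma^i$ we have $w\le Cr^\alpha$ on $P_r$. For $r<\sigma^i$, alternative (ii) gives
\[
\inf_\xi\fint_{P_r}|\nabla u-\xi|^2\le C(1-\sigma)^{2i}(r/\sigma^i)^{2\beta}\le Cr^{2\alpha}.
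\]
Campanato's characterization of H\"older continuity \cite[Ch.~IV]{Lie96} concludes the proof.
\end{proof}

\subsection{Global existence for the Ginzburg-Landau approximation}\label{sec:lift}

One extra space variable $y$ removes both $\delta$ and $F_K$ from the equation. First, if $\pl_tu-\Delta_wu=f$ with $w=|\nabla u|_\delta$, then on $\cM\times\R$
\begin{equation}\label{eq:lift}
\tilde u(t,x,y)=(u(t,x),\delta y)\quad\text{satisfies}\quad|\nabla\tilde u|=w,\quad\pl_t\tilde u-\Delta_w\tilde u=(f,0).
\end{equation}
Moreover, $\tilde u$ inherits \eqref{eq:O} from $u$, because $\delta\le w$.

\begin{proof}[Proof of Theorem~\ref{th:GL}]
(b) The bound on $|\nabla u|_\delta$ follows from \eqref{eq:bochner-div} with $K=0$ and (L1). Lemma~\ref{lem:osc} gives \eqref{eq:O}, so Theorem~\ref{th:holder} applies to the lift \eqref{eq:lift} on small cylinders.

(a) By (L3) there is a unique solution on a maximal interval $[0,T)$. Suppose $T<\infty$; constants may now depend on $\delta,K,T$ and $u_0$. Where $|u|>R_0$, the function $|u|^2$ is a subsolution for $\pl_t-\Delta-(p-2)\nabla_{\nabla\log w}$, so $u$ is bounded. By \eqref{eq:bochner-id} and $|\nabla^2F_K|\le C$, we have $(\pl_t-\cA)w^m\le Cw^m$ for large $m$. So $w$ is bounded as well.

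Give $\R^d\times S^1$ the warped metric $d\zeta^2+(\delta^2+F_K(\zeta))\,dy^2$, and consider the map $U(t,x,y)=(u(t,x),y)$ on $\cM\times S^1$. Then $|dU|=w$, and the tension field of $U$ is $(\Delta u-\frac12\nabla F_K(u),0)$. Hence \eqref{eq:GL} says that $\pl_tU$ equals this tension field plus $(p-2)\,dU(\nabla\log w)$.

Let $\iota$ be a smooth isometric embedding of the warped product into a Euclidean space, given by Nash's theorem, and let $\tilde u=\iota\circ U$. The range of $U$ is relatively compact, so
\[
|\nabla\tilde u|=w\ge\delta,\qquad|\pl_t\tilde u-\Delta_w\tilde u|\le Cw^2\le Cw .
\]
Also $|\tilde u(z,y)-\tilde u(z',y')|\le|u(z)-u(z')|+w(z)|y-y'|$. So Lemma~\ref{lem:osc} gives \eqref{eq:O} for $\tilde u$ on all cylinders of radius at most $\min(1,1/\sup w)$.

By Theorem~\ref{th:holder}, $\nabla\tilde u$, and hence $\nabla u$, is uniformly H\"older continuous on $[T/2,T)\times\cM$. The Schauder estimates then bound the $C^{2,\alpha}$ norm of $u(t)$ as $t\to T$. By (L3) the solution continues past $T$, a contradiction.
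\end{proof}

\section{Weak solutions of the homogeneous flow}\label{sec:limit}

\subsection{The approximating sequence}

Let $u_0$ be as in Theorem~\ref{th:main}. Put $\delta_j=\delta$ if $\delta>0$, and $\delta_j=1/j$ if $\delta=0$. Let $u_{j,k}$ be the global $(\delta_j,k)$-flow starting from $u_{0,k}=e^{k^{-4}\Delta}u_0$, and let $w_{j,k}$ be as in \eqref{eq:GL}. As in the last proof, $|u_{j,k}|\le R_0$.

We have $u_{0,k}\to u_0$ in $W^{1,p}_\loc$, with uniform bounds on unit balls, and $\|u_{0,k}-u_0\|_{L^p(B_1(x))}\le Ck^{-2}$. Since $F\le C\dist^2(\cdot,\cN)$, the weights $\eta$ in \eqref{eq:energy} satisfy
\begin{equation}\label{eq:initial}
\int\eta\,w_{j,k}^p(0)\longrightarrow\int\eta\,|\nabla u_0|_{\delta_j}^p\qquad\text{as }k\to\infty .
\end{equation}
By \eqref{eq:energy} and Corollary~\ref{cor:morrey}, the following bounds hold uniformly in $j$, $k$ and $x$:
\begin{gather}
\sup_{t\le T}\int_{B_1(x)}w_{j,k}^p(t)+\int_0^T\!\!\int_{B_1(x)}w_{j,k}^{p-2}|\pl_tu_{j,k}|^2\le C(T),\label{eq:unif}\\
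\int_{B_r(x)}w_{j,k}^p(t)\le C(T)\,r^{n-p}\qquad(r\le1,\ 1/T\le t\le T).\label{eq:unif-morrey}
\end{gather}
We also have
\begin{equation}\label{eq:time}
\|u_{j,k}(t)-u_{j,k}(s)\|_{L^p(B_1(x))}\le C(T)(t-s)^{1/2}\qquad(0\le s\le t\le T).
\end{equation}
Indeed, if $16(t-s)\le\min(t,1)$, apply \eqref{eq:poincare} with $r=4\sqrt{t-s}$, raise it to the power $p$, integrate over the center and use \eqref{eq:unif}. Summing along the times $(15/16)^it$ gives \eqref{eq:time} for $s=0$ and $t\le1$. The remaining cases follow from the triangle inequality and the boundedness of $u_{j,k}$.

Let $\mu_{j,k}=w_{j,k}^p\,dx\,dt$. By \eqref{eq:unif}, \eqref{eq:time} and the theorems of Rellich and Arzel\`a-Ascoli, we can pass to subsequences, first in $k$ and then in $j$, so that
\[
u_{j,k}\to u_j\to u\quad\text{in }C_\loc([0,\infty);L^p_\loc),\qquad\mu_{j,k}\rightharpoonup\mu_j\rightharpoonup\mu .
\]
Since $\int_{B_1(x)}F(u_{j,k}(t))^{p/2}\le C(T)k^{-p}$, the limits take values in $\cN$. Also $u_j(0)=u(0)=u_0$. From now on $w_j=|\nabla u_j|_{\delta_j}$ and $w=|\nabla u|_\delta$.

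\subsection{Convergence in $\eps$-regularity regions}

\begin{lemma}\label{lem:local}
Let $z=(t,x)$, $r\le1$ and $r^2<t$, and suppose that $\mu_j(\ov{P_r(z)})<\eps_0r^{n+2-p}$. In the interior $\mathcal O$ of $P_{r/4}(z)$, the map $u_j$ is a smooth solution of \eqref{eq:flow} with parameter $\delta_j$. Moreover, in $\mathcal O$,
\[
w_j\le1/r,\qquad\mu_j=w_j^p\,dx\,dt,\qquad w_{j,k}^{\frac{p-2}2}\pl_tu_{j,k}\rightharpoonup w_j^{\frac{p-2}2}\pl_tu_j\ \text{ in }L^2_\loc .
\]
Finally, $[\nabla u_j]_{C^\alpha(P_{\sigma/2}(z'))}\le Cr^{-1}\sigma^{-\alpha}$ whenever $\ov{P_\sigma(z')}\subset\mathcal O$, with $\alpha$ and $C$ depending only on $\cM,\cN,p$.
\end{lemma}

\begin{proof}
The identification of the limit follows \cite[Lem.~4.1]{HM23}. For large $k$, Theorem~\ref{th:eps} gives $\delta_j\le w_{j,k}\le1/r$ in $\mathcal O$. Testing \eqref{eq:bochner-div} with the square of a cutoff, we bound $\nabla^2u_{j,k}$, $\nabla w_{j,k}$ and $(\nabla F_k)(u_{j,k})$ in $L^2_\loc(\mathcal O)$, uniformly in $k$. The equation then bounds $\pl_tu_{j,k}$ in the same space. By \eqref{eq:poincare}, $u_{j,k}\to u_j$ locally uniformly, and by interpolation $\nabla u_{j,k}\to\nabla u_j$ in $L^2_\loc$.

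For large $k$ the map $u_{j,k}$ takes values close to $\cN$, where $|\nabla F_k|^2=4k^2F_k$. So $F_k(u_{j,k})\to0$ in $L^1_\loc$. Thus $w_{j,k}\to w_j$ boundedly and in measure, and $\nabla w_{j,k}\rightharpoonup\nabla w_j$. This proves the three displayed assertions, and shows that
\[
\pl_tu_j-\Delta_{w_j}u_j=\lim_k\big(-\tfrac12(\nabla F_k)(u_{j,k})\big)\qquad\text{weakly in }L^2_\loc .
\]
The vector $(\nabla F_k)(u_{j,k})$ is normal to $\cN$ at $\pi_\cN(u_{j,k})$, so the limit is normal at $u_j$. It therefore equals the normal part of the left side, which is $A_{u_j}(\nabla u_j,\nabla u_j)$. Hence $u_j$ is a $W^{2,1}_2$ solution of \eqref{eq:flow}.

Letting $k\to\infty$ in \eqref{eq:poincare} gives \eqref{eq:O} for $u_j$ in $\mathcal O$, with a constant depending only on $\cM,\cN,p$. After rescaling $P_\sigma(z')$ to unit size we have $w_j\le1$, so the right side of \eqref{eq:flow} is bounded by $Cw_j$. Theorem~\ref{th:holder}, applied to the lift \eqref{eq:lift}, gives the H\"older estimate. Smoothness follows from (L3) by bootstrapping.
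\end{proof}

\subsection{The concentration set}

Define
\[
\cS=\big\{z=(t,x):\ t>0,\ \mu(\ov{P_r(z)})\ge\eps_0r^{n+2-p}\text{ for all }r\le1\text{ with }r^2<t\big\}.
\]

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
If $z\notin\cS$, then $\mu(\ov{P_r(z)})<\eps_0r^{n+2-p}$ for some $r$. By outer regularity this persists for all centers $z'$ near $z$, so $\cS$ is relatively closed. Choose $z'$ slightly later than $z$, so that $z$ is interior to $P_{r/4}(z')$. Lemma~\ref{lem:local} applies at $z'$ for all large $j$.

Hence, away from $\cS$, the maps $u_j$ and their gradients converge locally uniformly, $\nabla u$ is locally $C^\alpha$, and $\mu=w^p\,dx\,dt$. On compact subsets of $\Omega$ the functions $w_j$ are bounded below, so by (L3) the convergence is smooth there and $u$ solves \eqref{eq:flow}. Finally, \eqref{eq:main-osc} is the limit of \eqref{eq:poincare}.
\end{proof}

\begin{lemma}\label{lem:content}
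Let $\cK\subset(0,\infty)\times\cM$ be compact. For small $r$ we have $|Q_r(\cS\cap\cK)|\le Cr^p$, and the $r$-neighborhood in $\cM$ of each time slice of $\cS\cap\cK$ has volume at most $Cr^p$. If $p>n$, then $\cS=\emptyset$.
\end{lemma}

\begin{proof}
Every ball $Q_r(z)$ centered on $\cS\cap\cK$ has $\mu(Q_r(z))\ge cr^{n+2-p}$. So a disjoint family of such balls has at most $Cr^{p-n-2}$ members. If the centers lie in one time slice, then by \eqref{eq:unif} the union has measure at most $Cr^2$, and there are at most $Cr^{p-n}$ members. Vitali's covering lemma gives both volume bounds. For $p>n$, the inequality $cr^{n+2-p}\le\mu(Q_r(z))\le Cr^2$ fails for small $r$.
\end{proof}

\subsection{Convergence over the whole domain}

\begin{proof}[Proof of Theorem~\ref{th:main}(b) and (c)]
We pass to the limit in \eqref{eq:energy}, using \eqref{eq:initial}. The first term is lower semicontinuous under weak convergence of the gradients. For the second, restrict to a compact subset of $\Omega$, and use Lemma~\ref{lem:local} as $k\to\infty$ and smooth convergence as $j\to\infty$. We obtain
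\[
\frac1p\int\eta w^p(T)+\Big(1-\frac\ell2\Big)\int_{\Omega\cap\{t<T\}}\eta w^{p-2}|\pl_tu|^2\le\frac{e^{p\ell T/2}}p\int\eta|\nabla u_0|_\delta^p .
\]
This gives the integrability claimed in (b), and the inequality in (c) follows (on $\R^n$, let $\ell\to0$). As $T\to0$, the pair $(\nabla u(T),\delta)$ converges weakly to $(\nabla u_0,\delta)$ in $L^p(\eta\,dx)$, and the norms converge by the last display. So the convergence is strong, which proves (c).

Next we claim that for every compact $\cK\subset\{t>0\}\setminus\cS$ and all large $j$,
\begin{equation}\label{eq:hess}
\int_\cK w_j^{p-2}|\nabla^2u_j|^2\le C(\cK).
\end{equation}
Use the identity \eqref{eq:wb} with $m=p$ for the lift \eqref{eq:lift} of $u_j$, and drop the index $j$. For this exponent $\dv S=w^{p-2}(V-f)$. Since $|R|\le C|\nabla^2u|+|f|$ and $|\nabla w|\le|\nabla^2u|$,
\[
\mathcal Q\ge\tfrac12\min(1,p-1)\,w^{p-2}|\nabla^2u|^2-Cw^{p-2}(|V|^2+|f|^2).
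\]
Near $\cK$, the function $w$ is bounded and $|f|\le Cw^2$. Also $w^{p-2}|V|^2$ is bounded in $L^1$, by \eqref{eq:unif} and Lemma~\ref{lem:local}. Testing \eqref{eq:wb} with the square of a cutoff gives \eqref{eq:hess}.

If $p<2$, then \eqref{eq:unif} and \eqref{eq:hess} bound $u_j$ in $W^{2,1}_2(\cK)$. On $\cK\cap\{w=0\}$ the weight $w_j^{p-2}$ tends to infinity uniformly, so $\pl_tu_j$ and $\nabla^2u_j$ tend to zero in $L^2$ there. This proves the last assertion of (b).

It remains to prove \eqref{eq:weak}. Let $\varphi$ be as in (b). By the Cauchy-Schwarz inequality, every term in \eqref{eq:weak} is integrable. The identity holds for test functions that are Lipschitz in space and compactly supported in $\Omega$.

Suppose first that $\varphi$ is supported away from $\cS$. Test with $\varphi\,(1-\vartheta(w/\epsilon))$, where $\vartheta$ is as in Section~\ref{sec:affine}. The term containing $\vartheta'$ is bounded by
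\[
C\int_{\{0<w<\epsilon\}}w^{p-2}|\nabla w||\varphi| .
\]
By \eqref{eq:hess}, $w^{p-2}|\nabla w|^2$ is integrable on $\Omega\cap\operatorname{supp}\varphi$. So this term tends to zero with $\epsilon$, and \eqref{eq:weak} follows.

For general $\varphi$ we cut off near $\cS'=\cS\cap\operatorname{supp}\varphi$, as in \cite[Th.~4.7]{HM23}. Let $0\le\chi_r\le1$ be smooth, equal to $0$ on $Q_r(\cS')$ and to $1$ outside $Q_{2r}(\cS')$, with $|\nabla\chi_r|\le C/r$. Then \eqref{eq:weak} holds for $\chi_r\varphi$. The term containing $\nabla\chi_r$ is at most
\[
\frac Cr\,|Q_{2r}(\cS')|^{1/p}\Big(\int_{Q_{2r}(\cS')}w^p\Big)^{\frac{p-1}p},
\]
which tends to zero by Lemma~\ref{lem:content}.
\end{proof}

\section{Applications and improvements}\label{sec:apps}

\subsection{Dimension of the singular set}

Here we finish the proof of Theorem~\ref{th:main}. The argument is the dimension reduction of Federer and Almgren, in the parabolic form of White \cite{Whi97}; see \cite{LW99} for $p=2$. For stationary $p$-harmonic maps, the absence of defect measures when $p$ is not an integer is known from \cite{TW95,NVV19}.

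Choose a diagonal sequence $u^{(j)}=u_{j,k(j)}$ whose energy measures converge to $\mu$. Fix $T$, and let $\cS_T=\cS\cap\{1/T<t<T\}$. By Lemma~\ref{lem:mono} and \eqref{eq:unif}, there is $C$ such that for centers $z$ in this time range the functions
\[
\tilde\Phi^{(j)}_z(s)=e^{C\sqrt s}\,\Phi^{(j)}_z(s)+Cs
\]
are non-decreasing for small $s$. Their derivatives dominate the nonnegative term in Lemma~\ref{lem:mono}. Fix $0\le\psi\in C_c^\infty((1,2))$ with integral $1$, and put
\[
\Theta(z,r)=\lim_{j\to\infty}\int\psi(\sigma)\,\tilde\Phi^{(j)}_z(r^2\sigma)\,d\sigma,\qquad\Theta(z)=\lim_{r\to0}\Theta(z,r).
\]
Up to a constant, $\Theta(z,r)$ is the integral against $\mu$ of a continuous function with compact support. It is continuous in $z$ and non-decreasing in $r$.

\begin{lemma}\label{lem:split}
Let $z_0=(t_0,x_0)\in\cS_T$ and $r_i\to0$. After passing to a subsequence, there is a linear subspace $L\subset\R^n$ with $\dim L\le n-p$ and the following property. If, along any further subsequence,
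\[
z_i=(t_0+r_i^2t_i',\exp_{x_0}(r_ix_i')),\qquad(t_i',x_i')\to(t',x'),\qquad\liminf_i\Theta(z_i)\ge\Theta(z_0),
\]
then $x'\in L$.
\end{lemma}

\begin{proof}
Pull back $r_i^{p-n-2}\mu$ under $(t,x)\mapsto(t_0+r_i^2t,\exp_{x_0}(r_ix))$. By \eqref{eq:unif-morrey}, a subsequence converges to a measure $\nu$ on $\R^{1+n}$ with
\begin{equation}\label{eq:growth}
\nu(I\times B_\rho(x))\le C|I|\rho^{n-p}\qquad\text{for all intervals }I\text{ and all balls }B_\rho(x).
\end{equation}
Since $\nu(\ov{P_1})\ge\eps_0$, the measure $\nu$ is nonzero on $\{t<0\}$.

Let $z_i$ be as in the statement. For fixed $b>0$ and small $\rho$, we have $\Theta(z_i)\le\Theta(z_i,br_i)\le\Theta(z_i,\rho)$ for large $i$. The right side tends to $\Theta(z_0,\rho)$. Letting $\rho\to0$, we see that $\Theta(z_i,br_i)\to\Theta(z_0)$ for every $b>0$.

Now rescale the flows $u^{(j(i))}$ in the same way, where $j(i)\to\infty$ sufficiently fast. Their energy measures converge to $\nu$. By Lemma~\ref{lem:mono}, with $\Xi$ centered at $z_i$,
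\[
w^{p-2}(|\Xi|^2+h^2)\to0\qquad\text{in }L^1_\loc(\{t<t'\}).
\]
Since $2sV=\nabla_Xu-\Xi$, the functions $w^{p-2}|V|^2$ are locally bounded in $L^1$ there. By the Cauchy-Schwarz inequality, the right side of \eqref{eq:dilation} tends to zero as a distribution, and we obtain
\begin{equation}\label{eq:selfsim}
\big((x-x')\cdot\nabla+2(t-t')\pl_t+p\big)\nu=0\qquad\text{in }\{t<t'\}.
\end{equation}

The choice $z_i=z_0$ shows that $E_0=x\cdot\nabla+2t\pl_t+p$ annihilates $\nu$ in $\{t<0\}$. So $\nu$ is homogeneous under parabolic dilations there, and is nonzero on every set $\{t<t_*\}$. For general $(t',x')$, subtraction shows that $E_1=x'\cdot\nabla+2t'\pl_t$ annihilates $\nu$ in $\{t<\min(0,t')\}$. So does the commutator $[E_1,E_0]=x'\cdot\nabla+4t'\pl_t$, and hence so does $x'\cdot\nabla$.

Let $L$ be the span of all $x'$ for which \eqref{eq:selfsim} holds with some $t'$. Then $\nu$ is invariant under translations by $L$ on some set $\{t<t_*\}$. Thus $\nu(I\times B_\rho(0))\ge c\rho^{\dim L}$ for some bounded interval $I$ and all large $\rho$. By \eqref{eq:growth}, $\dim L\le n-p$.
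\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(d) and (e)]
In view of Lemma~\ref{lem:content}, only the dimension bound in (d) remains. Let $\kappa=2+\lfloor n-p\rfloor=n+2-\lceil p\rceil$, and fix a small $\gamma>0$.

We claim that each $z_0\in\cS_T$ has an integer $l$ such that, for all $r\le1/l$, the set
\[
\{z\in\cS_T\cap Q_r(z_0):\ \Theta(z)\ge\Theta(z_0)-1/l\}
\]
can be covered by $C_n\gamma^{-\kappa}$ parabolic balls of radius $\gamma r$. Otherwise there are violating radii $r_l\le1/l$. By Lemma~\ref{lem:split}, along a subsequence the rescaled sets accumulate only on $(\R\times L)\cap\ov{Q_1}$. This set is covered by $C_n\gamma^{-\kappa}$ balls of radius $\gamma/2$, a contradiction.

Split $\cS_T$ into countably many pieces, on each of which $l$ is constant and $\Theta$ oscillates by at most $1/l$. A subset of a piece with diameter less than $r\le1/l$ is then a union of $C_n\gamma^{-\kappa}$ sets with diameter less than $3\gamma r$. By iteration, each piece has dimension at most $\log(C_n\gamma^{-\kappa})/\log(1/3\gamma)$. Letting $\gamma\to0$ proves (d).

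If $p$ is not an integer, it follows that the parabolic $(n+2-p)$-dimensional Hausdorff measure of $\cS$ is zero. By \eqref{eq:unif-morrey}, locally $\mu(Q_r(z))\le Cr^{n+2-p}$, so $\mu(\cS)=0$. Thus $\mu=w^p\,dx\,dt$ on all of $(0,\infty)\times\cM$. On $\R^n$, the functions $\Phi_z^{(j)}$ with $\chi\equiv1$ are non-decreasing by Lemma~\ref{lem:mono}. They converge as distributions on $(0,t)$ to the function in (e), since \eqref{eq:unif} controls the Gaussian tails. This proves (e).
\end{proof}

\begin{remark}\label{rem:sharp}
Let $p<n$ be a non-integer and $l=\lceil p\rceil$. Take $\cM=\R^l\times\R^{n-l}$, $\cN=S^{l-1}$ and $u_0(y,y')=y/|y|$, and choose $F$ radial. By uniqueness the flows $u_{j,k}$ are odd in $y$, and hence so is $u$. An odd map into the sphere cannot be continuous at a point with $y=0$. So $\cS$ contains $(0,\infty)\times\{y=0\}$, which has parabolic dimension $n+2-\lceil p\rceil$.
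\end{remark}

\subsection{Target manifold with nonpositive sectional curvature}

\begin{proof}[Proof of Theorem~\ref{th:ES}]
Since $u_0$ is Lipschitz, $w_{j,k}(0)\le C$. By \eqref{eq:bochner} and the maximum principle, $w_{j,k}\le C$ on $[0,T_0]\times\cM$, where $T_0\in(0,1)$ and $C$ are independent of $j$ and $k$.

Let $\cS_j$ be the concentration set of $\mu_j$, defined like $\cS$, and let $T^*>T_0$ be the first time it meets (possibly $\infty$). By Lemma~\ref{lem:local}, $u_j$ is a smooth solution for $0<t<T^*$. The computation of Lemma~\ref{lem:bochner} applies to $u_j$, with the first two terms on the right of \eqref{eq:bochner-id} replaced by
\[
-|\nabla^2u_j|^2+\ps{\nabla u_j}{\nabla(A_{u_j}(\nabla u_j,\nabla u_j))}.
\]
By the Gauss equation, as in \cite[Lem.~A.2]{HM23}, this is at most $-|(\nabla^2u_j)^\top|^2$, where $\top$ denotes the part tangent to $\cN$. Only this part of the Hessian enters $\dv a$. So the proof of \eqref{eq:bochner-div} gives
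\[
\pl_tw_j^m-\dv(a\nabla w_j^m)\le Cw_j^m .
\]
By (L1) and the energy bound \eqref{eq:energy}, $w_j\le C$ for $T_0\le t<T^*$, with $C$ independent of $j$ and $T^*$.

By \eqref{eq:unif}, $\mu_j$ gives no mass to a time slice. If $T^*$ were finite, we would thus have $\mu_j(\ov{P_r(z)})\le Cr^{n+2}$ for all $z$ at time $T^*$, which contradicts the definition of $T^*$. So $\mu_j\le C\,dx\,dt$ for all time, and the same holds for $\mu$. Hence $\cS=\emptyset$, and Lemma~\ref{lem:local} applies with a fixed radius at all points with $t\ge1$. This gives the uniform H\"older bound.

Now let $p\ge2$ or $\delta>0$, so that $w^{p-2}$ is bounded. By Theorem~\ref{th:main}(b) and (c), there are times $t_i\to\infty$ at which \eqref{eq:weak} holds on the time slice and the integral of $w^{p-2}|\pl_tu|^2$ over the slice of $\Omega$ tends to zero. A subsequence of $u(t_i)$ converges in $C^1$, and the limit weakly solves the Euler-Lagrange equation of $\int_\cM|\nabla u|_\delta^p$. The map $u$ is continuous on $[0,\infty)\times\cM$, being Lipschitz in space and continuous in time with values in $L^p$. So the limit is homotopic to $u_0$.
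\end{proof}

\end{document}
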